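# The ∂̄-Neumann Laplacian is essentially self-adjoint on every complete Hermitian manifold with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perez and Stollmann proved that the $\bar\partial$-Neumann Laplacian $\square$ is essentially self-adjoint on the smooth compactly supported forms in its domain. They assumed a strongly pseudoconvex boundary, a cocompact group action and form degree $q>0$. We prove the same conclusion assuming only completeness, in all degrees and for all powers of $\square$. Completeness is moreover equivalent to the essential self-adjointness of all semibounded operators $\square+V$. We also strengthen their two theorems on generalized eigenforms.

## 1. Results

### Setting

Let $M$ be a connected, smoothly bounded open subset of a complex manifold of real dimension $m$, and let $X=M\cup bM$. Neither $X$ nor $bM$ need be compact. Fix a Hermitian metric and a Hermitian holomorphic vector bundle $E$, both smooth up to the boundary, and put $F^{p,q}=\Lambda^{p,q}\otimes E$.

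Normalize the Riemannian metric $g$ by $|\xi|=|\xi^{0,1}|$ for real covectors, and integrate against its volume. Any other smooth positive measure can be absorbed into the metric of $E$. We call $X$ *complete* if its length distance $d$ is complete. Closed bounded sets are then compact. Fix $o\in X$, and write $r=d(o,\cdot)$ and $B_R=\{r<R\}$. Compact subsets of $X$ may meet $bM$, and $L^2_{\rm loc}$ refers to these compact sets.

Let $\bar\partial$ be the maximal operator in $L^2$. Let $\square$ be the self-adjoint operator of the form $\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$ on $\operatorname{dom}\bar\partial\cap\operatorname{dom}\bar\partial^*$. Set
$$\mathcal C^{p,q}=C_c^\infty(X,F^{p,q})\cap\bigcap_{k\ge1}\operatorname{dom}\square^k .$$
These are the smooth compactly supported forms $u$ such that every $\square^ju$, $j\ge0$, satisfies both $\bar\partial$-Neumann conditions.

### Previous results

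Perez and Stollmann [PS] assume that $X$ is a principal $G$-bundle with compact base, that $G$ acts by holomorphic isometries, that $bM$ is strongly pseudoconvex, and that $q>0$. They prove:

1. $C_c^\infty(X,\Lambda^{p,q})\cap\operatorname{dom}\square$ is a core for $\square$.
2. If $\lambda$ has a subexponentially bounded eigenform that lies locally in the form domain, then $\lambda\in\sigma(\square)$.
3. Given $\omega\in L^2$ with $0<\omega\le1$, spectrally almost every $\lambda$ has an eigenform $u$ with $\omega u\in L^2$.

I know of no later strengthening of statement 1. On general complete manifolds with boundary, density is known in the weaker first-order graph norms (see Berger [B, §2]). Bianchi, Güneysu and Setti [BGS] proved the analogue of statement 1 for the scalar Neumann Laplacian under completeness alone, using elliptic boundary regularity.

Without boundary, Chernoff [Che] treats all powers. Braverman, Milatovic and Shubin [BMS, Theorem 2.7] treat $D^*D+V$ under a lower bound on $\delta D^*D+V$ with $\delta<1$, and leave the case $\delta=1$ open.

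### New results

**Theorem A.** *Let $X$ be complete. For all $p,q$ and all real $k>0$, the space $\mathcal C^{p,q}$ is a core for $\square_{p,q}^k$. In particular, $\square_{p,q}$ is essentially self-adjoint on $C_c^\infty(X,F^{p,q})\cap\operatorname{dom}\square$.*

There is no assumption on the Levi form, the curvature or the injectivity radius, and there is no group.

**Theorem B.** *Fix $p,q$.*

*(i) Let $V$ be a locally bounded measurable Hermitian endomorphism of $F^{p,q}$. Let $\rho:X\to(0,1]$ be globally Lipschitz, with $\rho^2g$ complete. If*
$$((\square+V)\phi,\phi)\ge-\|\phi/\rho\|^2\qquad(\phi\in\mathcal C^{p,q}),$$
*then $\square+V$ is essentially self-adjoint on $\mathcal C^{p,q}$.*

*(ii) If $X$ is incomplete, there is a smooth Hermitian $V$ such that $\square+V$ is nonnegative, but not essentially self-adjoint, on $C_c^\infty(X,F^{p,q})\cap\operatorname{dom}\square$.*

Thus $X$ is complete if and only if every semibounded $\square+V$ with smooth $V$ is essentially self-adjoint. On a complete $X$, part (i) applies whenever $\square+V\ge-C(1+r)^2$. Its hypothesis is the endpoint $\delta=1$ of the condition in [BMS].

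A *weak eigenform* for $\lambda\in\mathbb R$ is a nonzero $u\in L^2_{\rm loc}(X,F^{p,q})$ with $(u,(\square-\lambda)\phi)=0$ for all $\phi\in\mathcal C^{p,q}$. For a Lie group $G$ (possibly discrete) acting properly on $X$, put $G_R=\{\gamma:d(o,\gamma o)\le R\}$. Using left Haar measure, define
$$\kappa(R)=\sup\{\|a*f\|_{L^2(G)}:\ \operatorname{supp}a\subset G_R,\ \|a\|_{L^2(G)}=\|f\|_{L^2(G)}=1\}\le|G_R|^{1/2}.$$

**Theorem C.** *(i) Let $X$ be complete. If $\lambda$ has a weak eigenform with*
$$\liminf_{R\to\infty}R^{-1}\log\|u\|_{L^2(B_R)}=0,\tag{S}$$
*then $\lambda\in\sigma(\square_{p,q})$.*

*(ii) Let $G$ act properly and cocompactly on $X$ by automorphisms of all the data. Suppose that*
$$\textstyle\bigcap_k\operatorname{dom}\square_{p,q}^k\subset C^\infty(X,F^{p,q}).\tag{R}$$
*Then every $\lambda\in\sigma(\square_{p,q})$ has a bounded eigenform $u$ that is smooth up to the boundary, satisfies the boundary conditions, and obeys $\|u\|_{L^2(B_R)}\le C\kappa(R+C)$.*

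*(iii) If in addition $\kappa$ grows subexponentially, then $\lambda\in\sigma(\square_{p,q})$ if and only if $\lambda$ has a bounded smooth eigenform satisfying (S).*

Under the assumptions of [PS], condition (R) follows by iterating their pseudolocal estimate. So (ii) replaces "almost every" by "every" in statement 3, and one eigenform serves for all $\omega$.

Part (iii) covers groups of subexponential growth. It also covers groups with the rapid decay property, for which $\kappa$ is polynomially bounded. These include word-hyperbolic groups [H] and connected semisimple Lie groups [CPS].

### Method

The proofs in [PS] and [BGS] use boundary smoothing by the resolvent or the heat semigroup. This is unavailable here. For example, on worm domains $\square^{-1}$ does not even preserve $C^\infty(X)$ [Chr].

We use instead the wave group of $\bar\partial+\bar\partial^*$. It gains no derivatives, but it preserves tangential regularity whatever the Levi form. This is the principle behind the Rauch–Massey theory of noncharacteristic hyperbolic boundary problems [RM], and we prove the version we need directly.

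The wave method for self-adjointness is Chernoff's. Finster and Röken [FR] applied it to a problem that is elliptic near the boundary. The proof of Theorem C(i) follows [BLS, PS] once Proposition 5 is available. The translation argument in C(ii) is familiar from the theory of limit operators (compare [BE]).

## 2. The first-order operator

Fix $p$, put $F=\bigoplus_qF^{p,q}$, and let $D=\bar\partial+\vartheta$, where $\vartheta$ is the formal adjoint of $\bar\partial$. For a real covector $\xi$ let $\varepsilon(\xi)=\xi^{0,1}\wedge$ and $c(\xi)=\varepsilon(\xi)-\varepsilon(\xi)^*$. Then $c(\xi)^*=-c(\xi)$ and $c(\xi)^2=-|\xi|^2$. With $c$ extended complex linearly,
$$D(fu)=fDu+c(df)u.\tag{1}$$

Let $\nu$ be the inward unit conormal and let $\mathcal B=\ker\varepsilon(\nu)^*\subset F|_{bM}$. Then $c(\nu)\mathcal B=\mathcal B^\perp$. Green's formula reads
$$(Du,v)-(u,Dv)=-\int_{bM}\langle c(\nu)u,v\rangle.\tag{2}$$
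So $D$ is symmetric on the space $\mathcal E$ of compactly supported $H^1$ sections with trace in $\mathcal B$.

A smooth compactly supported form lies in $\operatorname{dom}\bar\partial^*$ exactly when its trace lies in $\mathcal B$ [FK, Chapter I]. By approximation in $H^1$, we get $\mathcal E\subset\operatorname{dom}\bar\partial\cap\operatorname{dom}\bar\partial^*$.

**Boundary charts.** Near a boundary point take coordinates $(x,y)\in\mathbb R^{m-1}\times[0,\infty)$, where $y$ is the distance to $bM$. Put $J=c(dy)$, and choose an orthonormal frame $e_1,\dots,e_N$ of $\ker\varepsilon(dy)^*$. Then $e_1,\dots,e_N,Je_1,\dots,Je_N$ is an orthonormal frame of $F$. In it $J$ is a constant matrix and $\mathcal B=\mathbb C^N\oplus0$.

Multiply components by the square root of the volume density. The inner product becomes the standard one, and
$$D=J\partial_y+T,\qquad T=\sum_{j=1}^{m-1}A_j(x,y)\partial_{x_j}+A_0(x,y).\tag{3}$$
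The operator $T$ is formally symmetric because $D$ and $J\partial_y$ are.

Replace $T$ by $\zeta T\zeta$, where $\zeta$ is a real cutoff equal to $1$ on a smaller neighborhood $U$. We call $U$ a *boundary chart*. The $A_j$ now have compact support, and (3) defines a symmetric operator $D_0$ on
$$\mathcal E_0=\{v\in H^1(\mathbb R^m_+,\mathbb C^{2N}):v|_{y=0}\in\mathbb C^N\oplus0\}.$$
It agrees with $D$ on $U$.

From here through Section 5, $X$ is complete. The next two lemmas are standard. The first goes back to Friedrichs and to Lax and Phillips [LP].

**Lemma 1.** *The closure $\mathbf D$ of $D|_{\mathcal E}$ is self-adjoint, and $\mathbf D^2=\square$. Bounded Lipschitz functions preserve $\operatorname{dom}\mathbf D$, and (1) holds there.*

*Proof.* Put $A=D|_{\mathcal E}$. Bounded Lipschitz functions preserve $\mathcal E$. By duality they preserve $\operatorname{dom}A^*$, and (1) holds on that domain.

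Let $u\in\operatorname{dom}A^*$. We approximate it in graph norm by elements of $\mathcal E$. Using the cutoffs $\min(1,(2-r/j)_+)$ and then a partition of unity, we may assume that $u$ has compact support in $M$ or in a boundary chart. In the first case $u\in\mathcal E$ by ellipticity.

In the second case $u\in\operatorname{dom}D_0^*$. Let $S_\epsilon$ be convolution in $x$ with a real even mollifier. It preserves $\mathcal E_0$ and commutes with $J\partial_y$. By Friedrichs' lemma, the commutators $[T,S_\epsilon]$ extend to bounded operators on $L^2$ that tend strongly to $0$. Hence $S_\epsilon u\in\operatorname{dom}D_0^*$ and $S_\epsilon u\to u$ in graph norm. The tangential derivatives of $S_\epsilon u$ are in $L^2$, so (3) gives $S_\epsilon u\in H^1$. By (2) its trace lies in $\mathcal B$. Thus $A^*=\overline A$.

Finally, $\bar\partial+\bar\partial^*$ is a symmetric extension of $A$. The ranges of $\bar\partial$ and $\bar\partial^*$ are orthogonal, so $\|(\bar\partial+\bar\partial^*)u\|^2=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$. This extension is therefore closed, and it equals $\mathbf D$. The operators $\mathbf D^2$ and $\square$ have the same closed form, so they coincide. ∎

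In particular, even functions of $\mathbf D$ preserve form degree.

**Lemma 2.** *If $u\in L^2$ is supported in a closed set $K$, then $e^{it\mathbf D}u$ is supported in $\{d(\cdot,K)\le|t|\}$.*

*Proof.* Let $\varphi=\tau\min(d(\cdot,K),R)$ with $\tau,R>0$. For $v\in\operatorname{dom}\mathbf D$, the section $w=e^\varphi e^{it\mathbf D}v$ satisfies $w'=i\mathbf Dw-ic(d\varphi)w$. Hence $\|w(t)\|\le e^{\tau|t|}\|e^\varphi v\|$. By density this also holds for $v=u$, which gives
$$\|e^{it\mathbf D}u\|_{L^2(\{d(\cdot,K)\ge R\})}\le e^{\tau(|t|-R)}\|u\|.$$
Take $R>|t|$ and let $\tau\to\infty$. ∎

## 3. Proof of Theorem A

Let $\mathcal P_\epsilon$ be the set of functions $\psi(\lambda)=\int\eta(t)e^{it\lambda}dt$ with $\eta\in C_c^\infty((-\epsilon,\epsilon))$. It consists of Schwartz functions and is closed under multiplication by $\lambda$. By Lemma 2, $\psi(\mathbf D)$ enlarges supports by at most $\epsilon$.

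**Proposition 3.** *For each compact $K\subset X$ there is $\epsilon_K>0$ with the following property. If $\psi\in\mathcal P_{\epsilon_K}$ and $\phi\in C_c^\infty(M,F)$ is supported in $K$, then $\psi(\mathbf D)\phi\in C_c^\infty(X,F)$.*

The point is that $\epsilon_K$ does not depend on the distance from $\operatorname{supp}\phi$ to the boundary.

*Proof.* Choose a finite partition of unity near $K$, each member having compact support in $M$ or in a boundary chart. Choose $\epsilon_K$ so that the closed $\epsilon_K$-neighborhood of each support stays in the same open set. We treat the resulting pieces of $\phi$ separately.

Put $v_j=\mathbf D^j\psi(\mathbf D)\phi\in L^2$. For an interior piece, $v_0$ has compact support in $M$ and is smooth by elliptic regularity. So assume that $u(t)=e^{it\mathbf D}\phi$ is supported in a fixed compact subset of a boundary chart for $|t|\le\epsilon_K$. Cutting off an approximating sequence from $\mathcal E$ shows that $u(t)\in\operatorname{dom}\overline{D_0}$, and $u'=i\overline{D_0}u$.

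*Step 1: a commutator bound.* Fix $s\in\mathbb N$. For $0<\delta\le1$, let $\Lambda$ be the Fourier multiplier in $x$ with symbol
$$\mu(\xi)=\Big(\frac{1+|\xi|^2}{1+\delta|\xi|^2}\Big)^{s/2}.$$
It is bounded with bounded inverse, preserves $\mathcal E_0$, and commutes with $J\partial_y$. We claim that $R_\delta=\Lambda T\Lambda^{-1}-T$ is bounded on $L^2$, uniformly in $\delta$.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Differentiation and Peetre's inequality give
$$|\nabla\mu(\xi)|\le\frac{s\,\mu(\xi)}{\langle\xi\rangle},\qquad \frac{\mu(\xi)}{\mu(\xi')}\le2^s\langle\xi-\xi'\rangle^{2s},\qquad\frac{\langle\xi'\rangle}{\langle\xi\rangle}\le\sqrt2\,\langle\xi-\xi'\rangle .$$
The mean value theorem on the segment from $\xi'$ to $\xi$ then gives
$$\langle\xi'\rangle\,\Big|\frac{\mu(\xi)}{\mu(\xi')}-1\Big|\le C_s\langle\xi-\xi'\rangle^{2s+2}.$$
For fixed $y$, the kernel of $R_\delta$ on the Fourier side is a constant times
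$$\Big(\frac{\mu(\xi)}{\mu(\xi')}-1\Big)\Big(\sum_ji\xi'_j\widehat A_j(\xi-\xi',y)+\widehat A_0(\xi-\xi',y)\Big).$$
The $\widehat A_j$ decay rapidly, uniformly in $y$. So this kernel is bounded by $C_s\langle\xi-\xi'\rangle^{-m}$, which is integrable on $\mathbb R^{m-1}$. Young's inequality proves the claim.

*Step 2: tangential derivatives.* The identity $\Lambda D_0=(D_0+R_\delta)\Lambda$ extends from $\mathcal E_0$ to $\operatorname{dom}\overline{D_0}$. Thus $w=\Lambda u$ takes values in that domain and solves $w'=i(\overline{D_0}+R_\delta)w$. Since $\overline{D_0}$ is symmetric, $\big|\frac d{dt}\|w\|^2\big|\le2C_s\|w\|^2$. Hence
$$\|\Lambda u(t)\|\le e^{C_s|t|}\|\Lambda\phi\|\le C_s'\|\phi\|_{H^s}\qquad(|t|\le\epsilon_K),$$
uniformly in $\delta$.

Each $v_j$ equals $\int\eta_j(t)u(t)\,dt$ for some $\eta_j\in C_c^\infty((-\epsilon_K,\epsilon_K))$. So $\|\Lambda v_j\|$ is bounded uniformly in $\delta$. Let $\delta\to0$ and use monotone convergence. Since $s$ was arbitrary, $\partial_x^\beta v_j\in L^2$ for all $j$ and $\beta$.

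*Step 3: normal derivatives.* By (3),
$$\partial_yv_j=-J(v_{j+1}-Tv_j).$$
Apply $\partial_y^l\partial_x^\beta$. The right side then contains at most $l$ normal derivatives. Induction on $l$, simultaneously for all $j$ and $\beta$, shows that every derivative of $v_0$ is in $L^2(\mathbb R^m_+)$. By Sobolev embedding, $v_0$ is smooth up to the boundary. ∎

From now on fix $\psi\in\mathcal P_1$ whose $\eta$ is real and even with $\int\eta=1$. Put $P_\epsilon=\psi(\epsilon\mathbf D)$. This operator preserves degree and enlarges supports by at most $\epsilon$. Give $\operatorname{dom}\square^k$ its graph norm. By the spectral theorem,
$$P_\epsilon:L^2\to\operatorname{dom}\square^k\text{ is bounded},\qquad P_\epsilon\to I\text{ strongly on }\operatorname{dom}\square^k.\tag{4}$$

**Lemma 4.** *Let $k>0$. Every compactly supported $u\in\operatorname{dom}\square_{p,q}^k$ is a graph-norm limit of elements of $\mathcal C^{p,q}$ supported in one compact set.*

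*Proof.* Let $K$ be a compact neighborhood of $\operatorname{supp}u$. Choose $\phi_j\in C_c^\infty(M,F^{p,q})$ supported in $K$ with $\phi_j\to u$ in $L^2$. For $\epsilon\le\epsilon_K$, Proposition 3 and (4) give $P_\epsilon\phi_j\in\mathcal C^{p,q}$, with support within distance $\epsilon_K$ of $K$. By (4), $\lim_{\epsilon\to0}\lim_{j\to\infty}P_\epsilon\phi_j=u$ in graph norm. ∎

*Proof of Theorem A.* Let $u\in\operatorname{dom}\square_{p,q}^k$. The forms $P_\epsilon(1_{B_R}u)$ have compact support. By (4), they converge to $u$ in graph norm as first $R\to\infty$ and then $\epsilon\to0$. Apply Lemma 4 to each of them. ∎

The same proof, with $d$ in place of $\bar\partial$, applies to the Hodge Laplacian with absolute boundary conditions. In degree zero it recovers the essential self-adjointness theorem of [BGS].

## 4. Weak solutions

**Proposition 5.** *Let $u,\alpha\in L^2_{\rm loc}(X,F^{p,q})$ satisfy $(u,\square\phi)=(\alpha,\phi)$ for all $\phi\in\mathcal C^{p,q}$. Then on each relatively compact open set $O\subset X$, the form $u$ agrees with an element of $\operatorname{dom}\square$.*

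*Proof.* By Lemma 4, the hypothesis extends to all compactly supported $\phi\in\operatorname{dom}\square_{p,q}$. Put
$$b(\lambda)=\frac{1-\psi(\lambda)}{\lambda^2}=\int\eta(t)\int_0^{|t|}(|t|-\tau)\cos(\tau\lambda)\,d\tau\,dt .$$
The operator $b(\mathbf D)$ is bounded and self-adjoint, preserves degree, and maps $L^2$ into $\operatorname{dom}\square$. By Lemma 2 it enlarges supports by at most $1$.

Let $K$ be the closed $1$-neighborhood of $O$. If $v\in L^2(X,F^{p,q})$ vanishes outside $O$, then $v=P_1v+\square\,b(\mathbf D)v$. Therefore
$$(u,v)=(1_Ku,P_1v)+(1_K\alpha,b(\mathbf D)v).$$
So on $O$ we have $u=P_1(1_Ku)+b(\mathbf D)(1_K\alpha)$, and the right side lies in $\operatorname{dom}\square$. ∎

It follows that $Du\in L^2_{\rm loc}$, and that $fu\in\operatorname{dom}\mathbf D$ for every compactly supported Lipschitz function $f$. Since $D^2u=\alpha$ as distributions in $M$, we also get
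$$(Du,\mathbf Dv)=(\alpha,v)\quad\text{for compactly supported }v\in\operatorname{dom}\mathbf D.\tag{5}$$
For real $f$, take $v=f^2u$ and $v=fu$ in (5). Using (1), we obtain
$$\|\mathbf D(fu)\|^2=\operatorname{Re}(\alpha,f^2u)+\|c(df)u\|^2,\tag{6}$$
$$\operatorname{Im}(Du,c(df)u)=\operatorname{Im}(\alpha,fu).\tag{7}$$

## 5. Proof of Theorem B(i)

Since $\rho\le1$ and $\rho^2g$ is complete, $X$ is complete. For compactly supported $v\in\operatorname{dom}\mathbf D$ of type $(p,q)$, put
$$h(v)=\|\mathbf Dv\|^2+(Vv,v)+\|v/\rho\|^2 .$$
By the hypothesis and Lemma 4 with $k=1/2$, we have $h(v)\ge0$. For a real Lipschitz function $\chi$ and every $t\in\mathbb R$,
$$0\le h(e^{it\chi}v)=h(v)+2t\operatorname{Im}(\mathbf Dv,c(d\chi)v)+t^2\|c(d\chi)v\|^2 .$$
Consequently
$$|\operatorname{Im}(\mathbf Dv,c(d\chi)v)|\le h(v)^{1/2}\,\|c(d\chi)v\|.\tag{8}$$

Let $H=(\square+V)|_{\mathcal C^{p,q}}$, and suppose $H^*u=\pm iu$. We must show that $u=0$. Proposition 5 applies with $\alpha=(\pm i-V)u$.

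Let $s$ be the distance from $o$ in the metric $\rho^2g$. It is proper, and $|ds|\le\rho$ almost everywhere. Put
$$\chi=(1-s/R)_+,\qquad f=\min(1,(R+2-s)_+).$$
Choose a real $\theta\in C_c^\infty((-1,1))$ with $\sum_{j\in\mathbb Z}\theta(t-j)^2=1$. For $j\ge0$ set
$$f_j=f\cdot\theta(-\log\rho-j),\qquad Y_j=\{e^{-j-1}<\rho<e^{-j+1}\}.$$
Only finitely many $f_j$ are nonzero, $f_j$ is supported in $Y_j$, and $\sum f_j^2=1$ near $\operatorname{supp}\chi$.

Since $\rho$ is globally Lipschitz, $|df_j|\le Ce^j$ with $C$ independent of $j$ and $R$. By (6),
$$h(f_ju)=\|c(df_j)u\|^2+\|f_ju/\rho\|^2\le Ce^{2j}\|u\|^2_{L^2(Y_j)} .$$
Since $|d\chi|\le\rho/R$, we also have
$$\|c(d\chi)f_ju\|\le Ce^{-j}R^{-1}\|u\|_{L^2(Y_j)} .$$

Near $\operatorname{supp}\chi$ we have $\sum f_j\,df_j=0$, and hence $\sum f_j\mathbf D(f_ju)=Du$. Now (7) and (8) give
$$\int\chi|u|^2=\Big|\sum_j\operatorname{Im}\big(\mathbf D(f_ju),c(d\chi)f_ju\big)\Big|\le\frac CR\sum_j\|u\|^2_{L^2(Y_j)}\le\frac{2C}R\|u\|^2 .$$
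Letting $R\to\infty$ gives $u=0$. ∎

The only property of the symbol used in this section is $\|c(\xi)\|\le C|\xi|$. Without boundary, interior elliptic regularity replaces Lemma 4 and Proposition 5. So the argument also shows that $\delta=1$ is admissible in [BMS, Theorem 2.7] when $V$ is locally bounded.

## 6. Proof of Theorem B(ii)

*Step 1: a proper embedded ray of finite length.* Take a nonconvergent Cauchy sequence in $X$. Join the points of a subsequence by curves of summable lengths, and push these curves off the boundary. This gives a curve $\Gamma$ in $M$ of finite length with no limit in $X$. Its image is closed in $X$.

Let $y\ge0$ be a defining function of $bM$. Let $\zeta\ge0$ be smooth, equal to $1$ near $bM$ and to $0$ on $\Gamma$. The metric $g'=g+\zeta y^{-2}dy^2$ on $M$ is incomplete. (Take $g'=g$ if $bM$ is empty.)

Fix a point of $M$, and let $L'<\infty$ be the supremum of the radii of compact closed $g'$-balls about it. The open ball of radius $L'$ contains a sequence with no convergent subsequence. Join its points to the center by minimizing geodesics, and take a limit of the initial directions. This gives a minimizing geodesic defined on $[0,L')$.

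This geodesic has no limit in $M$, for otherwise it would extend past $L'$ and a subsequence of the points would converge. It has no limit on $bM$ because its $g'$-length is finite. Parametrized by $g$-arclength, it is therefore a smooth embedding $\ell:[0,L)\to M$ with $L<\infty$, and it is proper as a map into $X$.

*Step 2: a weight on a thin tube.* On $F^{p,q}$ write $D^2=\nabla^*\nabla+\mathcal R$, with $\nabla$ a metric connection and $\mathcal R$ Hermitian. This is possible for every formally symmetric operator of Laplace type [BGV, §2.1].

Take Fermi coordinates $(t,z)\in(0,L)\times\mathbb R^{m-1}$ on a neighborhood $U\subset M$ of $\ell((0,L))$. Parallel transport along $\ell$ and then along normal geodesics gives a unit section $e$ with $\nabla e=0$ on $\ell$. Shrink $U$ so that $|\nabla e|\le1$ and $g$ is within a factor $2$ of $dt^2+|dz|^2$.

The set $Z=\ell([L/2,L))$ is closed in $X$. We can therefore choose:

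- a smooth section $s_0$ on $X$, supported in $U$ and equal to $e$ near $Z$;
- real $\chi_1,\chi_2\in C^\infty(X)$ with $\chi_1^2+\chi_2^2=1$, $\operatorname{supp}\chi_1\subset U$, and $\chi_1=1$ near $\operatorname{supp}s_0$;
- a smooth function $\delta$ with $0<\delta(t)\le L-t$ and $|\delta'|\le1$, so small that the tube $\mathcal T=\{L/2\le t<L,\ |z|\le\delta(t)\}$ lies in $U$ and $s_0=e$ near $\mathcal T$.

Put $\Theta=|s_0|^2+|\nabla s_0|^2$. Then $\int_{\mathcal T}\delta^{1-m}\Theta<\infty$, because $L<\infty$. Hence there is a smooth $w>0$ on $X$ with
$$w^2\ge\delta(t)^{1-m}\ \text{ on }\mathcal T,\qquad\int_Xw^2\Theta<\infty.\tag{9}$$
To construct $w^2$, cut $\mathcal T$ into a locally finite sequence of compact slabs. On the $j$th slab, majorize $\delta^{1-m}$ by a nonnegative function in $C_c^\infty(U)$. Choose its support so close to the slab that the supports remain locally finite and the integral against $\Theta$ increases by at most $2^{-j}$. Sum these functions, and add a positive smooth function that is integrable against $\Theta$.

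*Step 3: the potential.* With $\Delta=\operatorname{div}\operatorname{grad}$, put
$$V=\chi_1^2\,(w^{-1}\Delta w-\mathcal R)+|d\chi_1|^2+|d\chi_2|^2 .$$
Let $H=\square+V$ on $C_c^\infty(X,F^{p,q})\cap\operatorname{dom}\square$. By (1),
$$\sum_i\|D(\chi_i\phi)\|^2=\|D\phi\|^2+\sum_i\||d\chi_i|\phi\|^2.$$
Since $\chi_1\phi$ has compact support in $M$, integration by parts gives
$$(H\phi,\phi)=\|D(\chi_2\phi)\|^2+\int w^2|\nabla(\chi_1\phi/w)|^2\ge0.\tag{10}$$

Put $u_0=ws_0\in L^2$. Near its support, $H=\nabla^*\nabla+w^{-1}\Delta w$. So by (9) and (10),
$$|(u_0,H\phi)|=\Big|\int w^2\langle\nabla s_0,\nabla(\chi_1\phi/w)\rangle\Big|\le C(H\phi,\phi)^{1/2}.$$

Suppose that $\overline H$ is self-adjoint. The last inequality extends to its domain. Taking $\phi=1_{[0,j]}(\overline H)u_0$ gives $(\overline H\phi,\phi)\le C^2$. Approximating these vectors in graph norm, we find $\phi_j\in\operatorname{dom}H$ with $(H\phi_j,\phi_j)$ bounded and $\phi_j\to u_0$ in $L^2$. Pass to a subsequence converging almost everywhere.

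The sections $s_j=\chi_1\phi_j/w$ have compact support, so they vanish on $\mathcal T$ for $t$ near $L$. Integrate along the curves $\tau\mapsto(\tau,\delta(\tau)z)$, $|z|\le1$, which have speed at most $2$. Cauchy–Schwarz, (9) and (10) give
$$\int_{|z|\le1}|s_j(t,\delta(t)z)|^2dz\le C(L-t)\int_{\mathcal T}\delta^{1-m}|\nabla s_j|^2\le C'(L-t).$$
But $|s_j|\to1$ almost everywhere on $\mathcal T$. By Fatou's lemma, $1\le C''(L-t)$ for almost every $t\in(L/2,L)$, which is impossible. ∎

## 7. Proof of Theorem C

**(i)** Proposition 5 applies with $\alpha=\lambda u$. Suppose $\lambda\notin\sigma(\square_{p,q})$. Put $N(R)=\|u\|^2_{L^2(B_R)}$ and $Y=B_{R+3}\setminus B_R$.

Let $\chi=\min(1,(R+2-r)_+)$. Let $f$ be the piecewise linear function of $r$ that equals $1$ on $[R+1,R+2]$ and $0$ outside $[R,R+3]$. By (6),
$$\|Du\|_{L^2(\{R+1<r<R+2\})}\le\|\mathbf D(fu)\|\le C\|u\|_{L^2(Y)} .$$

Put $v=(\square-\lambda)^{-1}(\chi u)$, so that $\|v\|+\|\mathbf Dv\|\le C\|\chi u\|$. Using (5) with the test form $\chi v$,
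$$\|\chi u\|^2=(\mathbf D(\chi u),\mathbf Dv)-\lambda(u,\chi v)=(c(d\chi)u,\mathbf Dv)-(Du,c(d\chi)v)\le C\|u\|_{L^2(Y)}\|\chi u\| .$$
Thus $N(R)\le C(N(R+3)-N(R))$, with $C$ independent of $R$. Since $u\ne0$, the function $N$ grows at least exponentially. This contradicts (S).

**(ii)** A cocompact isometric action makes $X$ complete. Choose a compact $K$ with $GK=X$, and let $\pi$ be the unitary representation of $G$ on $L^2(X,F^{p,q})$.

*Construction of $u$.* Let $\mathcal H_j\neq0$ be the spectral subspace of $\square_{p,q}$ for $[\lambda-1/j,\lambda+1/j]$. It is $G$-invariant. By (R), the closed graph theorem and invariance,
$$m_j=\sup\{\|v\|_\infty:v\in\mathcal H_j,\ \|v\|=1\}$$
is finite and positive. Translating a near maximizer, we get $u_j\in\mathcal H_j$ with $\|u_j\|=1/m_j$ and $\max_K|u_j|\ge1/2$. Since $(\square-\lambda)u_j$ also lies in $\mathcal H_j$,
$$\|u_j\|_\infty\le1,\qquad\|(\square-\lambda)u_j\|_\infty\le1/j .$$

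Fix $\epsilon<1$ with $\psi(\epsilon t)\ge1/2$ for $t^2\le\lambda+1$. Then $u_j=P_\epsilon v_j$ with $v_j\in\mathcal H_j$ and $\|v_j\|\le2/m_j$. Hence $\|v_j\|_\infty\le2$. On $B_R$ we have $u_j=P_\epsilon(1_{B_{R+1}}v_j)$. By (R) and the closed graph theorem, $P_\epsilon:L^2\to C^\infty(X)$ is continuous. So $(u_j)$ is bounded in $C^\infty(X)$.

A subsequence converges, with all derivatives on compact sets, to a smooth form $u$ with $1/2\le\|u\|_\infty\le1$. The equation $D^2u=\lambda u$ and the boundary conditions pass to the limit.

*The growth bound.* Choose $0\le\beta\in C_c(X)$ with $\int_G\beta(\gamma^{-1}x)\,d\gamma=1$ for all $x$. It is obtained by dividing a nonnegative function in $C_c(X)$ that is positive on $K$ by its $G$-average. For $f\ge0$,
$$\int_Xf=\int_X\beta(x)\int_Gf(\gamma x)\,d\gamma\,dx.\tag{11}$$

For $v\in L^2$ write $v_x(\gamma)=|v(\gamma x)|$. Let $v,w\in L^2$, and let $a\ge0$ be supported in $G_R$. By (11) and Cauchy–Schwarz,
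$$\int_Ga(\gamma)\,|(v,\pi(\gamma)w)|\,d\gamma\le\int_X\beta(x)\,(v_x,a*w_x)_{L^2(G)}\,dx\le\kappa(R)\|a\|_{L^2(G)}\|v\|\|w\| .$$
By duality,
$$\int_{G_R}|(v,\pi(\gamma)w)|^2d\gamma\le\kappa(R)^2\|v\|^2\|w\|^2.\tag{12}$$

For $x\in X$ and a unit vector $e\in F^{p,q}_x$, the functional $v\mapsto\langle v(x),e\rangle$ on $\mathcal H_j$ is represented by some $w\in\mathcal H_j$ with $\|w\|\le m_j$. Apply (12) to this $w$ and $v=u_j$, and sum over an orthonormal basis of vectors $e$. This gives
$$\int_{G_R}|u_j(\gamma x)|^2d\gamma\le\operatorname{rank}(F^{p,q})\,\kappa(R)^2 .$$

Choose $R_0$ with $\operatorname{supp}\beta\subset B_{R_0}$. If $x\in\operatorname{supp}\beta$ and $\gamma x\in B_R$, then $\gamma\in G_{R+R_0}$. So (11) gives $\|u_j\|_{L^2(B_R)}\le C\kappa(R+R_0)$, uniformly in $j$. The same bound holds for $u$.

**(iii)** Combine (i) and (ii). ∎
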